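\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\sE{\mathsf{E}}
\def\sB{\mathsf{B}}
\def\sF{\mathsf{F}}
\def\bD{\mathbf{D}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\tg{\mathrm{tan}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Decay of large solutions of massive Yang-Mills-Higgs equations\\ with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known pointwise decay rates for large gauge fields in $3+1$ dimensions rely on conformal invariance, which a mass term destroys. We remove this restriction on spatially compact asymptotically de Sitter spacetimes. For every compact gauge group and every positive mass, all smooth solutions of the Yang-Mills-Higgs equations obey explicit sharp asymptotics, with no assumption of smallness or symmetry. The massive Maxwell-Klein-Gordon system is a special case. We also prove a no-hair theorem for symmetry breaking potentials with small mass parameter, again for all data. Finally, we obtain future complete solutions of the Einstein-Yang-Mills-Higgs equations with arbitrarily large matter fields and weak gravitational coupling.
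\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of large gauge fields coupled to a massive scalar field. Let $\Sigma$ be a closed $3$-manifold and let $\gamma_s$, $0\le s\le1$, be a smooth family of Riemannian metrics on $\Sigma$. The background is $[0,\infty)\times\Sigma$ with the metric
\begin{equation}\label{metric}
g=-dt^2+h_t,\qquad h_t=e^{2t}\gamma_s,\qquad s=e^{-t}.
\end{equation}
This is the standard form of an asymptotically de Sitter metric near future infinity, in units where the cosmological constant is $3$. De Sitter space itself corresponds to $\gamma_s=\frac14(1+s^2)^2g_{\mathbb S^3}$.

Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\mathfrak g$, acting orthogonally on a finite dimensional Euclidean space $V$. For $\phi,\phi'\in V$ define $\phi\wedge\phi'\in\mathfrak g$ by $\langle\phi\wedge\phi',X\rangle=\langle X\phi,\phi'\rangle$ for all $X\in\mathfrak g$. The potential is
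\[
U(\phi)=\tfrac12m^2|\phi|^2+W(\phi),
\]
where $m^2\in\mathbb R$ and $W\ge0$ is an invariant homogeneous quartic polynomial, possibly zero. Its gradient is written $U'$. The unknowns are a connection $A$ on a principal $G$-bundle, with curvature $F$ and covariant derivative $D$, and a section $\phi$ of the associated $V$-bundle. The Yang-Mills-Higgs equations are
\begin{equation}\label{YMH}\tag{YMH}
\begin{cases}
D^\mu F_{\mu\nu}=\phi\wedge D_\nu\phi,\\
D^\mu D_\mu\phi=U'(\phi).
\end{cases}
\end{equation}
For $G=U(1)$, $V=\mathbb C$, $W=0$ and $m^2>0$ this is the massive Maxwell-Klein-Gordon system. An initial data set consists of a connection on $\Sigma$, the electric field $E_i=F_{ti}$, and $(\phi_0,\phi_1)=(\phi,D_t\phi)$ at $t=0$. It is \textsl{admissible} if $\dv_AE+\phi_0\wedge\phi_1=0$.

\bigskip

In Minkowski space, global existence for large data is due to Eardley-Moncrief \cite{EM}; see also Klainerman-Machedon \cite{KM}. Chru\'sciel-Shatah \cite{CS} treated the Yang-Mills equations on curved backgrounds. These works do not give decay. For the massless Maxwell-Klein-Gordon system with charge, Lindblad-Sterbenz \cite{LS} proved decay for small data, and Yang \cite{Y} allowed the Maxwell field to be large. The smallness of the scalar field was removed by Yang-Yu \cite{YY} and Wei-Yang-Yu \cite{WYY}.

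The massive case is much less understood. The decay estimates of Psarelli \cite{P}, Klainerman-Wang-Yang \cite{KWY} and Fang-Wang-Yang \cite{FWY}, and the asymptotics of Chen \cite{C}, all require a small scalar field.

The same division exists when the cosmological constant is positive. For large data, decay on de Sitter space follows from global existence on the Einstein cylinder, provided that the equations are conformally invariant. See Choquet-Bruhat-Paneitz-Segal \cite{CPS} and Taujanskas \cite{T}; the latter is the work closest to ours. This covers the single value $m^2=2$. For any other mass the conformally rescaled equation has a potential that blows up like $s^{-2}$ at future infinity. The linear Klein-Gordon equation is well understood for all masses \cite{V,NS}, and there are perturbative results for Einstein-matter systems \cite{F,R}. We are not aware of a large data decay theorem for \eqref{YMH} on these spacetimes without conformal invariance.

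\bigskip

For $m^2>0$ put
\[
\lambda=\tfrac32-\Re\sqrt{\tfrac94-m^2}\ \in(0,\tfrac32].
\]
In the theorems below, pointwise norms of tensors are taken with respect to $dt^2+h_t$, while $C^j$ norms are taken with respect to a fixed metric and connection on $\Sigma$. Our main result is the following.

\begin{thm}\label{thm1}
Let $m^2>0$. Every smooth admissible data set gives rise to a global smooth solution of \eqref{YMH}. In the temporal gauge, $A(t)$ converges in $C^\infty(\Sigma)$ to a connection $A_\infty$. Moreover, there are $\delta>0$ and smooth sections $\phi_\infty,\phi_\infty^*,E_\infty$ such that, in every $C^j(\Sigma)$,
\[
e^{\lambda t}\phi=O(e^{-\delta t})+
\begin{cases}
\phi_\infty,& m^2<\frac94,\\
\phi_\infty+t\,\phi^*_\infty,& m^2=\frac94,\\
\phi_\infty\cos\big(t\sqrt{m^2-9/4}\big)+\phi^*_\infty\sin\big(t\sqrt{m^2-9/4}\big),& m^2>\frac94,
\end{cases}
\]
and
\[
e^{t}\pa_tA=
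\begin{cases}
E_\infty+o(1),& m^2>\frac54,\\
-\big(\int_0^te^{(1-2\lambda)t'}dt'\big)\big(\phi_\infty\wedge D^{A_\infty}\phi_\infty+o(1)\big),& m^2\le\frac54.
\end{cases}
\]
In particular
\[
|\phi|+|D\phi|\le Ce^{-\lambda t},\qquad |F|\le Ce^{-\min\{2,\,1+2\lambda\}t},
\]
with an extra factor $1+t$ in the first bound if $m^2=\frac94$, and in the second if $m^2=\frac54$. The constant $C$ depends on the data.
\end{thm}

When $m^2<0$ the gauge symmetry is broken and $\phi$ need not tend to zero. The curvature and the spatial gradient $\bD\phi$ still decay if the mass parameter is small.

\begin{thm}\label{thm2}
Assume that $W(\phi)>0$ for $\phi\ne0$, and let $0<\sigma<1$. There is $\mu>0$, depending only on $\sigma,g,G,V,W$, with the following property. If $-\mu^2\le m^2\le0$, then every smooth admissible data set gives rise to a global smooth solution, and
\[
|F|+|\bD\phi|\le Ce^{-(1-\sigma)t}
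\]
with $C$ depending on the data. For each $x\in\Sigma$ we have $|D_t\phi(t,x)|+|U'(\phi(t,x))|\to0$ as $t\to\infty$.
\end{thm}

Theorem \ref{thm1} also produces large solutions of the coupled system, in which \eqref{YMH} is supplemented by
\begin{equation}\label{Einstein}
\mathrm{Ric}-\tfrac12Rg+3g=\varkappa T .
\end{equation}
Here $T$ is the energy momentum tensor and $\varkappa\ge0$ is the gravitational coupling.

\begin{thm}\label{thm3}
Let $m^2>0$, let $\Sigma$ be orientable, and assume that the metric \eqref{metric} satisfies $\mathrm{Ric}=3g$. Let $(A,\phi)$ be any smooth solution of \eqref{YMH} on this background. Consider smooth data for \eqref{YMH}, \eqref{Einstein} with couplings $\varkappa_n\to0$. Suppose that they satisfy the constraints and converge in $C^\infty$ to the data of $(g,A,\phi)$.

Then for large $n$ the development is future causally geodesically complete. Its future has the form $-dt^2+h^{(n)}_t$, $t\ge0$, where $e^{-2t}h_t^{(n)}$ converges in $C^\infty$ to a Riemannian metric. The curvature of the connection, the Higgs field and its covariant derivative decay exponentially.
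\end{thm}

Some remarks are in order.

\begin{remark}
The corresponding large data problem for massive fields in Minkowski space is not solved here. Our proof uses the cosmological horizon, and its constants degenerate as the cosmological constant tends to zero with the mass fixed.
\end{remark}

\begin{remark}
The rates in Theorem \ref{thm1} cannot be improved whenever the corresponding leading coefficients are nonzero. The rate $e^{-\lambda t}$ is that of the linear Klein-Gordon equation \cite{V}, and $e^{-2t}$ is that of the free Maxwell field. For $m^2\le\frac54$ the leading term of the electric field is a nonlinear effect, driven by the current of the Higgs field.
\end{remark}

\begin{remark}
Theorem \ref{thm2} applies to the bosonic sector of the Standard Model when the Higgs mass is small compared with the Hubble rate. One cannot claim that $\phi$ approaches the minimum set of $U$, since $\phi=0$ is always a solution.
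\end{remark}

\begin{remark}
Sequences as in Theorem \ref{thm3} exist with arbitrary limiting matter data. Take $\Sigma$ hyperbolic and $g=-dt^2+\sinh^2(t+1)g_{\rm hyp}$. Keep fixed the connection, $\phi_0$, and the densities associated with $E$ and $\phi_1$. This preserves the Gauss constraint. The Einstein constraints can then be solved for small $\varkappa$ by the conformal method with constant mean curvature and the implicit function theorem. Indeed, there are no conformal Killing fields, and the linearized Lichnerowicz operator $-8\Delta-4R(h_0)$ is positive.
\end{remark}

The proof has three steps, and none of them assumes that the data are small.

We first work in the past of a single observer. Its time slices approach a unit ball, and energy can only leave through the boundary. We use $\pa_t$ as a multiplier, in the spirit of the red-shift estimate of Dafermos-Rodnianski \cite{DR}. After a Lagrangian correction and a correction supported on the horizon, the energy is coercive and dissipated at an exponential rate. The interaction terms between $F$ and $\phi$ cancel exactly in this identity. Hence the local energy becomes small, uniformly over all observers.

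Small local energy does not control the higher derivatives, which may still be very large. To obtain a pointwise bound we integrate along whole backward light cones, as in \cite{EM,WYY}. We use a version of the Kirchhoff-Sobolev formula of Klainerman-Rodnianski \cite{KR}, coupled to a first order energy estimate as in \cite{CS}. The point is that the resulting inequality is linear in the supremum norm, with a coefficient controlled by the local energy. The singular mass term is not small, but Hardy's inequality reduces its feedback to the size of the local energy as well.

Finally, we show that every spatial derivative gains a factor equal to the current decay rate of $F$. This allows us to improve that rate by a fixed amount at a time, until the connection converges. The asymptotics then follow from ordinary differential equations.

\bigskip

Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the energy estimates, and Section \ref{sec4} the pointwise bound and global existence. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem \ref{thm3} in Section \ref{sec6}.

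\section{Preliminaries and notations}\label{sec2}

In Sections \ref{sec2}--\ref{sec5}, constants denoted by $C$ or $c$ depend only on $g,G,V,W$ and an upper bound for $|m^2|$, unless stated otherwise. The implicit constant in $\les$ may also depend on the solution. We write $f_1*f_2$ for a bilinear contraction with bounded coefficients.

\subsection{The first order system}

Let $\nabla$ be the covariant derivative on $\Sigma$ formed from $A(t)$ and the Levi-Civita connection of $\gamma_s$, and put $\bD=s\nabla$. On spatial tensors, $D_t$ is the gauge covariant Lie derivative along $\pa_t$. It equals $\pa_t$ in the temporal gauge. Set
\[
\pi=D_t\phi,\qquad \xi=\bD\phi,\qquad \sE_i=sF_{ti},\qquad \sB_{ij}=s^2F_{ij},
\]
\[
\sF=(\sE,\sB),\qquad w=(\phi,\pi,\xi,\sF),\qquad N(t)=\sup_\Sigma|w(t)|.
\]
These fields and their derivatives are measured with $\gamma_s$, with $|\sB|^2=\frac12\sB_{ij}\sB^{ij}$. The powers of $s$ are chosen so that this agrees with the norms in the theorems. The equations imply
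\begin{equation}\label{sys}
\begin{aligned}
D_t\phi&=\pi,\\
D_t\pi&=s\nabla^i\xi_i-3\pi-m^2\phi-W'(\phi)+O(s)\pi,\\
D_t\xi_i&=s\nabla_i\pi-\xi_i+\sE_i\phi,\\
D_t\sE_j&=s\nabla^i\sB_{ij}-2\sE_j-\phi\wedge\xi_j+(O(s)\sE)_j,\\
D_t\sB_{ij}&=s(\nabla_i\sE_j-\nabla_j\sE_i)-2\sB_{ij}.
\end{aligned}
\end{equation}
Here $O(s)$ is $s$ times a tensor that is smooth on $[0,1]\times\Sigma$. We write the derivative terms on the right as $s\cP w$. The operator $\cP$ has parallel coefficients, and $2\langle\cP w,w\rangle$ is the divergence of a vector field of length at most $|w|^2$. The commutators are
\begin{equation}\label{comm}
[D_t,\nabla]f=s^{-1}\sE*f+O(s)*f,\qquad s[\nabla,\nabla]f=s^{-1}\sB*f+O(s)*f .
\end{equation}
Smooth admissible data have a unique local smooth solution in the temporal gauge, by the theory of symmetric hyperbolic systems. It continues as long as $A$ and $w$ stay bounded in every $C^j$.

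\subsection{The conformal equations}

Let $\hat g=s^2g=-ds^2+\gamma_s$, which is smooth up to $s=0$. Let $\hat\Box$ be the gauge covariant wave operator of $\hat g$, and put $\psi=\phi/s$. With indices raised by $\hat g$, the equations become
\begin{equation}\label{conf}
D^\mu F_{\mu\nu}=\psi\wedge D_\nu\psi,\qquad \hat\Box\psi=\mathcal V\psi+W'(\psi),\qquad \mathcal V=\frac{m^2-2}{s^2}+\frac{\tr_\gamma\pa_s\gamma}{2s}.
\end{equation}
Put $u=(F,D\psi)$ and measure it with $ds^2+\gamma_s$. Since $\xi=s^2\nabla\psi$ and $\pi=-\phi-s^2D_s\psi$, the quantity $s^2|u|+|\phi|$ is comparable to $|w|$.

\subsection{Light cones}

Extend $\gamma_s$ smoothly to a larger interval. Given $q=(s_q,x)$ with $0\le s_q\le1$, parametrize the past null geodesics from $q$ by $r=s-s_q$ and $\omega\in\mathbb S^2$. In normal coordinates for $\gamma_{s_q}$ at $x$ they have the form $r\omega+r^2\Xi(r,\omega)$ with $\Xi$ smooth. By compactness there is $r_0>0$ such that, for $0<r\le r_0$, they sweep out the boundary of the causal past of $q$. We write $B_q(s)$ for the slice of this causal past, $S_q(s)$ for its boundary, and $\nu$ for the outward unit normal.

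Let $p=(0,x)$ be a point at future infinity. Then $B_q(s)\subset B_p(s)$ whenever $q=(s_q,x)$. Let $y$ be the normal coordinate at $x$ divided by $s$. In these coordinates the following hold uniformly in $p$.
\begin{itemize}
\item $(B_p(s),h_t)$ is within $O(s)$ of the Euclidean unit ball, in every $C^j$.
\item The area element of $S_p(s)$ for $h_t$ is $(1+O(s))d\omega$. The error is a smooth function of $(s,\omega)$, so its $t$-derivative is also $O(s)$.
\end{itemize}
In particular the Sobolev and trace inequalities on $(B_p(s),h_t)$ have uniform constants. They apply to sections through Kato's inequality $|d|f||\le|\nabla f|$. For $s\le r_0$ we define the local energy
\[
\cE_p(t)=\int_{B_p(s)}|w|^2\,dv_{h_t},\qquad \cE(t)=\sup_p\cE_p(t).
\]

\subsection{Interpolation inequalities}

Write $\|f\|_{H^k}^2=\sum_{j\le k}\|\nabla^jf\|^2_{L^2(\Sigma,\gamma_s)}$. The following inequalities hold with constants that depend on the orders of differentiation but not on $A$:
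\begin{align}
\|\nabla^af_1*\nabla^bf_2\|_{L^2}&\le C\big(\|f_1\|_\infty\|f_2\|_{H^{a+b}}+\|f_2\|_\infty\|f_1\|_{H^{a+b}}\big),\label{tame}\\
\|f\|_\infty\le C\|f\|_{H^2},\qquad \|\nabla^jf\|_\infty&\le C\|f\|_\infty^{1-j/l}\|\nabla^lf\|_\infty^{j/l},\qquad 0\le j\le l.\label{landau}
\end{align}
Estimate \eqref{tame}, and its analogue for three factors, follow from H\"older's inequality and
\[
\|\nabla^jf\|_{L^{2k/j}}\le C\|f\|_\infty^{1-j/k}\|\nabla^kf\|_{L^2}^{j/k}.
\]
The proof of this inequality in \cite[Section 12]{H} uses only integration by parts, so it applies to any metric connection. The first part of \eqref{landau} follows from Kato's inequality. For the second, apply Landau's inequality along complete geodesics in a parallel frame. This gives $\|\nabla f\|_\infty^2\le C\|f\|_\infty\|\nabla^2f\|_\infty$, which can be iterated.

\section{Energy method}\label{sec3}

\subsection{An energy identity in the past of an observer}

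In this subsection and the next we take $m^2\ge-\frac12$ and $s$ small. We write $B=B_p(s)$ and $S=S_p(s)$, and use the measures induced by $h_t$. The energy momentum tensor
\[
T_{\mu\nu}=\langle F_{\mu\alpha},F_\nu{}^\alpha\rangle+\langle D_\mu\phi,D_\nu\phi\rangle-g_{\mu\nu}\Big(\tfrac14\langle F_{\alpha\beta},F^{\alpha\beta}\rangle+\tfrac12\langle D_\alpha\phi,D^\alpha\phi\rangle+U\Big)
\]
is divergence free. Its energy density and spatial trace are
\[
e=\tfrac12(|\pi|^2+|\xi|^2+|\sF|^2)+U,\qquad h^{ij}T_{ij}=\tfrac32|\pi|^2-\tfrac12|\xi|^2+\tfrac12|\sF|^2-3U .
\]
For $0\le\theta\le\frac14$ define
\[
\cH_\theta=\int_Be+\Big(\frac32-\theta\Big)\Big(\int_B\langle\phi,\pi\rangle+\frac12\int_S|\phi|^2\Big),\qquad \cG=\cE_p+\int_BW(\phi).
\]

\begin{lem}\label{lem:H}
There is an absolute constant $\theta_0\in(0,\frac14]$ such that, for $\theta\le\theta_0$ and small $s$, we have $c\,\cG\le\cH_\theta\le C\cG$ and
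\begin{equation}\label{Hdot}
\frac{d}{dt}\cH_\theta\le-\int_B\Big(\theta|\pi|^2+\tfrac34|\xi|^2+\tfrac12|\sF|^2+2W-\theta m^2|\phi|^2\Big)-\frac{m^2}{2}\int_S|\phi|^2+Cs\,\cG .
\end{equation}
\end{lem}

\begin{proof}
The boundary of the causal past of $p$ is generated by the null vector $\pa_t-\nu$, and $\frac12\pa_th=h+O(s)$. The multiplier $\pa_t$ therefore gives
\[
\frac d{dt}\int_Be=-\int_Bh^{ij}T_{ij}-\int_ST(\pa_t,\pa_t-\nu)+O(s)\cG .
\]
The flux density $T(\pa_t,\pa_t-\nu)$ is $U$ plus a sum of squares, so it is at least $\frac12m^2|\phi|^2$. The equation for $\phi$ gives
\[
\frac d{dt}\int_B\langle\phi,\pi\rangle=\int_B\big(|\pi|^2-|\xi|^2-m^2|\phi|^2-4W\big)-\frac12\int_S(\pa_t-\nu)|\phi|^2 .
\]
The area element of $S$ varies at the rate $O(s)$, so
\[
\frac d{dt}\int_S|\phi|^2=\int_S(\pa_t-\nu)|\phi|^2+O(s)\cG.
\]
In the combination that defines $\cH_\theta$ the last two boundary integrals cancel. The bulk term is
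\[
-\theta|\pi|^2-(1-\theta)|\xi|^2-\tfrac12|\sF|^2-(3-4\theta)W+\theta m^2|\phi|^2 .
\]
This proves \eqref{Hdot}.

The upper bound for $\cH_\theta$ follows from the trace inequality. For the lower bound, take the vector field $Y=\frac14(3+|y|^2)\,y$. On the Euclidean unit ball it satisfies $Y\cdot\nu=1$ on the boundary, $|Y|\le|y|$ and $\dv Y=\frac14(9+5|y|^2)$. We convert the boundary integral by the divergence theorem and complete the squares. Up to an error $O(s)\cE_p$,
\[
\cH_0=\int_B\tfrac12\big|\pi+\tfrac32\phi\big|^2+\tfrac12\big|\xi+\tfrac32Y\phi\big|^2+\tfrac12|\sF|^2+W+\Big(\tfrac34\dv Y-\tfrac98-\tfrac98|Y|^2+\tfrac12m^2\Big)|\phi|^2 .
\]
The last coefficient is at least $\frac9{16}-\frac3{16}|y|^2-\frac14\ge\frac18$. Hence $\cH_0\ge c_0\cG$ with $c_0$ absolute. Since $|\cH_\theta-\cH_0|$ is at most an absolute constant times $\theta\cE_p$, the lemma follows.
\end{proof}

\subsection{Decay of the local energy}

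\begin{prop}\label{prop:energy}
Let $(A,\phi)$ be a global smooth solution.
\begin{itemize}
\item[(i)] If $m^2>0$, then $\cE(t)\les e^{-\delta t}$ for some $\delta>0$ independent of the solution.
\item[(ii)] If $W>0$ away from the origin and $-c\le m^2\le0$, then $\limsup_{t\to\infty}\cE(t)\le C|m^2|$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The divergence theorem for the vector field $|\phi|^2y$ gives, for small $s$,
\[
\int_B|\phi|^2\le\int_S|\phi|^2+\int_B|\xi|^2 .
\]
Put $b=\frac12\min\{m^2,1\}$. Then $\frac12\int_B|\xi|^2+\frac{m^2}2\int_S|\phi|^2\ge b\int_B|\phi|^2$. Choose $0<\theta\le\theta_0$ with $\theta m^2\le b/2$. By Lemma \ref{lem:H}, $\frac d{dt}\cH_\theta\le-\delta\cH_\theta$ for some $\delta>0$ and all large $t$, uniformly in $p$.

(ii) Take $\theta=\theta_0$. We have $W\ge c|\phi|^4$, and $|\phi|^2\le a+a^{-1}|\phi|^4$ for $0<a\le1$. Therefore
\[
\int_B\big(|\pi|^2+|\xi|^2+|\sF|^2+W\big)\ge ca\,\cG-Ca^2 .
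\]
Together with \eqref{Hdot} and the trace inequality this yields
\[
\frac d{dt}\cH_\theta\le-ca\,\cG+Ca^2+C(|m^2|+s)\cG .
\]
If $a$ is at least a large multiple of $|m^2|$, the last term is absorbed for large $t$. Then $\limsup\sup_p\cH_\theta\le Ca$. Minimizing over the allowed values of $a$ gives the claim.
\end{proof}

\subsection{Energy estimates for the derivatives}

We give the curvature an additional weight, so that it counts as one derivative of $\phi$:
\[
Z_0=\|w\|_{L^2},\qquad Z_k^2=\|w\|_{H^k}^2+s^{-2}\|\sF\|_{H^{k-1}}^2\quad(k\ge1),\qquad Z_{-1}=0 .
\]

\begin{prop}\label{prop:Z}
For any $m^2\in\mathbb R$ there are constants $C_k$, and a constant $C_*$ independent of $k$, such that
\begin{equation}\label{Zk}
\frac d{dt}Z_k\le\big(C_*+C_k(s+N+N^2)\big)Z_k+C_k\,s^{-1}\|\sF\|_\infty Z_{k-1}.
\end{equation}
\end{prop}

\begin{proof}
Write \eqref{sys} as $D_tw=s\cP w+\mathcal Lw+O(s)w+Q(w)$. Here $\mathcal L$ is a constant matrix, and $Q$ consists of quadratic and cubic terms. By \eqref{comm},
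\begin{equation}\label{commuted}
D_t\nabla^jw=(s\cP+\mathcal L)\nabla^jw+\sum_{i\le j}O(s)*\nabla^iw+\nabla^jQ(w)+s^{-1}\sum_{a+b=j-1}\nabla^a\sF*\nabla^bw .
\end{equation}
Pair this with $\nabla^jw$ for $j\le k$ and integrate over $\Sigma$. The operator $\cP$ drops out, and $\mathcal L$ contributes the constant $C_*$. The $O(s)$ terms and the time dependence of $\gamma_s$ contribute $C_ksZ_k$. By \eqref{tame}, the $L^2$ norms of the last two terms are at most
\[
C_k(N+N^2)Z_k+C_ks^{-1}\big(\|\sF\|_\infty\|w\|_{H^{k-1}}+N\|\sF\|_{H^{k-1}}\big).
\]
This is acceptable because $s^{-1}\|\sF\|_{H^{k-1}}\le Z_k$.

For the weighted part, \eqref{sys} gives
\[
D_t(s^{-1}\sF)=(s\cP-1+O(s))(s^{-1}\sF)-(\phi\wedge\nabla\phi,0).
\]
Commute this equation with $\nabla^j$ for $j\le k-1$. By \eqref{tame}, the source is bounded by $C_k\|\phi\|_\infty\|\phi\|_{H^k}\le C_kNZ_k$. The curvature commutators appear only when $k\ge2$. They are bounded by
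\[
C_ks^{-2}\|\sF\|_\infty\|\sF\|_{H^{k-2}}\le C_ks^{-1}\|\sF\|_\infty Z_{k-1}.
\]
Adding the two estimates proves \eqref{Zk}.
\end{proof}

\section{Pointwise bound for the solution}\label{sec4}

Throughout this section we use the metric $\hat g$, and $m^2\in\mathbb R$ is arbitrary. Fix a point $q$ and $s_0$ with $0<s_q<s_0\le\min\{1,s_q+r_0\}$. Let $\cC$ be the union of the spheres $S_q(s)$, $s_q<s\le s_0$, with the measure $dS\,dr$. We write $\|\cdot\|$ for the norm of $L^2(\cC)$.

Put $L=\pa_s+\nu$ and $\Lb=\pa_s-\nu$, so that $L$ is tangent to $\cC$ and $Lr=1$. Let $e_1,e_2$ be an orthonormal frame on the spheres and let $\slashed D$ be the derivative along them. The quantities that appear in the energy flux through $\cC$ are
\[
D_\tg f=(D_Lf,\slashed Df),\qquad F_\tg=(F_{Le_a},F_{L\Lb},F_{e_1e_2}),\qquad u_\tg=(F_\tg,D_\tg\psi).
\]

\subsection{An estimate on backward light cones}

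\begin{lem}\label{lem:K}
Let $f$ be a smooth tensor field with values in the adjoint bundle or in the Higgs bundle. Put $M_f=\sup_{s=s_0}(|f|+|Df|)$. Then
\begin{align}
\|f/r\|&\le C(M_f+\|D_Lf\|),\label{hardy}\\
|f(q)|&\le C\int_\cC r^{-1}|\hat\Box f|+C\,(1+\|F_\tg\|)\,(M_f+\|D_\tg f\|).\label{kirchhoff}
\end{align}
\end{lem}

\begin{proof}
Parallel transport along a generator of $\cC$ distorts norms by a bounded factor, independent of $A$. Hence \eqref{hardy} is the one dimensional Hardy inequality on each generator.

Let $\vartheta$ and $\underline\vartheta$ be the expansions of the spheres along $L$ and $\Lb$. For the Levi-Civita connection $\hat\nabla$ of $\hat g$ we have $\hat\nabla_LL=\kappa L$ and $\hat\nabla_L\Lb=-\kappa\Lb+\zeta$, with $\zeta$ tangent to the spheres. By the parametrization in Section \ref{sec2}:
\begin{itemize}
\item $dS=r^2(1+O(r))d\omega$;
\item $\vartheta-2/r$ and $\kappa$ are smooth in $(r,\omega)$ up to $r=0$;
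\item $\vartheta+\underline\vartheta$ and $\zeta$ are bounded, because $L+\Lb=2\pa_s$.
\end{itemize}
Let $\mathcal R$ be the curvature of the bundle in which $f$ lives. In the null frame,
\begin{equation}\label{null}
\hat\Box f=-\big(D_L+\tfrac12\vartheta+\kappa\big)D_{\Lb}f+\slashed\Delta f+D_\zeta f-\tfrac12\underline\vartheta\,D_Lf-\tfrac12\mathcal R(\Lb,L)f .
\end{equation}

Let $b$ solve $Lb+(\frac12\vartheta-\kappa)b=0$ with $rb\to1$ at the vertex. Then $rb$ is smooth in $(r,\omega)$, so $|b|+|\slashed Db|\le C/r$. Let $\ell$ be the section of the dual bundle obtained by parallel transport of a unit vector at $q$ along the generators. In the coordinates $(r,\omega)$ we have $D_rD_\omega\ell=\mathcal R(\pa_r,\pa_\omega)\ell$, and $D_\omega\ell=0$ at $r=0$. Therefore
\[
|\slashed D\ell|(r,\omega)\le\frac Cr\int_0^rr'(1+|F_\tg|)(r',\omega)\,dr'.
\]
Hardy's inequality for averages then gives
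\begin{equation}\label{ell}
\|r^{-1}\slashed D\ell\|\le C(1+\|F_\tg\|).
\end{equation}

Apply $b\,\ell$ to \eqref{null} and integrate over $\cC$. We treat the terms in turn.

By the choice of $b$, the first term on the right is the $r$-derivative of $-\int_{S}b\,\ell(D_{\Lb}f)$. This integral vanishes at the vertex and is bounded by $CM_f$ at $s=s_0$.

In the second term we integrate by parts on the spheres. By \eqref{ell} and the bound $\|r^{-1}\|\le C$, the second and third terms together are at most $C(1+\|F_\tg\|)\|\slashed Df\|$.

For the fourth term, note that $-\frac12b\,\underline\vartheta\,dS=(1+O(r))d\omega$ and $\ell(D_Lf)=\pa_r\ell(f)$. Its integral therefore equals $-4\pi\,\ell(f)(q)$, up to an error of at most $C(M_f+\|D_Lf\|)$.

The last term is at most $C(1+\|F_\tg\|)\|f/r\|$, to which \eqref{hardy} applies. Taking the supremum over $\ell(q)$ proves \eqref{kirchhoff}.
\end{proof}

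We shall apply this lemma to $u$, using the following null structure.

\begin{lem}\label{lem:null}
For a solution of \eqref{conf} we have, on $\cC$,
\begin{equation}\label{boxu}
|\hat\Box u|\le C\big(|u_\tg|+|\psi|^2+s^{-2}\big)|u|+Cs^{-3}|\psi| .
\end{equation}
The same bound holds everywhere with $|u|$ in place of $|u_\tg|$.
\end{lem}

\begin{proof}
Differentiate \eqref{conf} and use the Bianchi identity. Apart from linear terms involving the curvature of $\hat g$, the expression $\hat\Box F_{\mu\nu}$ is a linear combination of
\[
[F_{\mu\alpha},F_\nu{}^\alpha],\qquad D_\mu\psi\wedge D_\nu\psi,\qquad \psi\wedge F_{\mu\nu}\psi .
\]
Likewise $\hat\Box D_\nu\psi$ is a linear combination of
\[
F_{\mu\nu}D^\mu\psi,\qquad(\psi\wedge D_\nu\psi)\psi,\qquad D_\nu\big(\mathcal V\psi+W'(\psi)\big).
\]
Only the quadratic terms need comment. The components of $u$ that do not belong to $u_\tg$ are $F_{\Lb e_a}$ and $D_{\Lb}\psi$. A product of two of them carries two indices $\Lb$ and no index $L$. Since a contraction pairs $\Lb$ with $L$, both indices would have to be free. This is impossible for a $1$-form or a $2$-form.
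\end{proof}

\subsection{A linear inequality for the supremum norm}

Let $n(s)=\sup_\Sigma|u(s,\cdot)|$.

\begin{prop}\label{prop:sup}
Let $0\le s_*<s_0\le\min\{1,s_*+r_0\}$, and let the solution be smooth for $s_*<s\le s_0$. Suppose that, for all $q$ and $s$ with $s_*<s_q<s\le s_0$,
\begin{equation}\label{hyp}
\|u\|_{L^2(B_q(s))}+\|\psi/s\|_{L^2(B_q(s))}+\|\psi\|_{L^6(B_q(s))}\le a\,s^{-1/2}.
\end{equation}
Put $a_1=a+a^2$ and
\[
\Pi(s)=M_u+a_1\int_s^{s_0}\big(\sigma^{-1/2}n(\sigma)+\sigma^{-5/2}\big)\,d\sigma .
\]
Then for $s_*<s\le s_0$,
\begin{equation}\label{linear}
n(s)\le C(1+a_1)\,s^{-1/2}\,\Pi(s)+Ca_1s^{-2}.
\end{equation}
\end{prop}

\begin{proof}
Fix $q$. By interpolation, \eqref{hyp} gives $\|\psi\|_{L^4(B_q(s))}^4\le a^4/s$.

Consider the energy momentum tensor of $(F,\psi)$ for the metric $\hat g$ and the nonnegative potential $\frac12s^{-2}|\psi|^2+W(\psi)$. Its energy density is
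\[
\hat e=\tfrac12|u|^2+\tfrac12s^{-2}|\psi|^2+W(\psi).
\]
By \eqref{conf}, the current associated with $\pa_s$ has divergence at most $Cs^{-1}\hat e$ in absolute value. Also $\int_{B_q(s)}\hat e\le Ca_1^2/s$. Integration over the solid cone gives
\[
\|u_\tg\|^2+\|\psi/s\|^2\le Ca_1^2/s_q .
\]
Similarly, differentiating $\int_{B_q(s)}|\psi|^4$ in $s$ gives
\[
\int_\cC|\psi|^4\le \frac{a^4}{s_0}+C\int_{s_q}^{s_0}\!\!\int_{B_q(s)}\big(|\psi|^3|u|+|\psi|^4\big)\le\frac{Ca^4}{s_q} .
\]
Combining the two,
\begin{equation}\label{flux}
\|u_\tg\|+\|\psi/s\|+\|\,|\psi|^2\|\le Ca_1s_q^{-1/2}.
\end{equation}

Next we apply the standard energy estimate to the wave equation for $u$, using the positive definite fibre metric. The divergence of the energy current is at most
\[
C\big(|\hat\Box u|+(1+|F|)|u|+|Du|\big)|Du| .
\]
The last term is handled by Gronwall's inequality on an interval of length at most one. By Lemma \ref{lem:null} and \eqref{hyp},
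\[
\big\|\,|\hat\Box u|+(1+|F|)|u|\,\big\|_{L^2(B_q(s))}\le Ca_1\big(s^{-1/2}n(s)+s^{-5/2}\big).
\]
Hence $\|D_\tg u\|\le C\,\Pi(s_q)$. By \eqref{hardy} we also have $\|u/r\|\le C\,\Pi(s_q)$.

Direct integration gives $\|s^{-2}\|\le Cs_q^{-1/2}$ and $\|r^{-1}s^{-2}\|\le Cs_q^{-3/2}$. Using \eqref{boxu} and \eqref{flux}, we obtain
\begin{align*}
\int_\cC r^{-1}|\hat\Box u|&\le C\|u/r\|\big(\|u_\tg\|+\|\,|\psi|^2\|+\|s^{-2}\|\big)+C\|\psi/s\|\,\|r^{-1}s^{-2}\|\\
&\le C(1+a_1)s_q^{-1/2}\Pi(s_q)+Ca_1s_q^{-2}.
\end{align*}
Estimate \eqref{linear} now follows from \eqref{kirchhoff}.
\end{proof}

\begin{cor}\label{cor:global}
For every $m^2\in\mathbb R$, smooth admissible data give rise to a global smooth solution. Moreover, there is $c>0$ such that
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\cE(t)\le c\quad\Longrightarrow\quad\limsup_{t\to\infty}N(t)\le C\limsup_{t\to\infty}\cE(t)^{1/2}.
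\end{equation}
\end{cor}

\begin{proof}
Under the hypotheses of Proposition \ref{prop:sup}, estimate \eqref{linear} implies
\begin{equation}\label{gron}
-\Pi'(s)\le Ca_1(1+a_1)\big(s^{-1}\Pi(s)+s^{-5/2}\big).
\end{equation}

Suppose first that the solution exists only for $s>s_*>0$. The total energy $\int_\Sigma\hat e$ stays bounded, by Gronwall's inequality. By the Sobolev inequality, \eqref{hyp} then holds for some finite $a$. From \eqref{gron} and \eqref{linear} we see that $n$ is bounded, and hence so are $\psi$ and $N$. By Proposition \ref{prop:Z} every $Z_k$ is bounded. In the temporal gauge $\pa_tA=s^{-1}\sE$, so by induction on $j$ both $A$ and $w$ are bounded in every $C^j$. The solution therefore extends past $s_*$, a contradiction.

Now suppose that $\cE\le\epsilon^2$ for $s\le s_0$, where $s_0$ is small. Since $B_q(s)\subset B_p(s)$ for a suitable $p$, rescaling and the Sobolev inequality on $B_p(s)$ give \eqref{hyp} with $s_*=0$ and $a=C\epsilon$. If $\epsilon$ is small, then $Ca_1(1+a_1)\le1$ in \eqref{gron}. Thus $-(s\Pi)'\le C\epsilon s^{-3/2}$, so that
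\[
\Pi(s)\le M_us^{-1}+C\epsilon s^{-3/2},\qquad s^2n(s)\le CM_us^{1/2}+C\epsilon .
\]
Finally, $|\phi|$ is Lipschitz for $h_t$ with constant $s^2n$. Hence $\sup|\phi|\le C(\cE^{1/2}+s^2n)$, and \eqref{limsup} follows.
\end{proof}

\section{Decay estimates}\label{sec5}

\subsection{Decay of the derivatives}

\begin{lem}\label{lem:der}
Given $\eta>0$ and an integer $J\ge1$, there is $\epsilon>0$ with the following property. Suppose that $\limsup N\le\epsilon$ and $\|\sF\|_\infty\les e^{-\rho t}$, where $0\le\rho\le1$. Let $f$ be any collection of components of $w$.
\begin{itemize}
\item[(i)] If $\|f\|_\infty\les e^{-\beta t}$ with $0\le\beta\le2$, then
\[
\|\nabla^jf\|_\infty\les e^{-\beta t+j(1-\rho+\eta)t},\qquad j\le J .
\]
\item[(ii)] If $\sup_p\int_{B_p(s)}|f|^2dv_{h_t}\les e^{-bt}$, then $\|f\|_\infty\les e^{-(b-3\eta)t/5}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $l\ge J$ with $(C_*+6)/l\le\eta$. Choose $\epsilon$ so small that, for large $t$, we have $C_k(s+N+N^2)\le1$ for all $k\le l+2$. Induction on $k$ in \eqref{Zk} gives
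\[
Z_k\les e^{(C_*+2+k(1-\rho))t},\qquad k\le l+2 .
\]
Hence $\|\nabla^lf\|_\infty\les e^{(C_*+4+l(1-\rho))t}$. Part (i) now follows from \eqref{landau}.

By (i) with $\beta=\rho=0$, the function $|f|$ is Lipschitz for $h_t$ with constant $\les e^{\eta t}$. If $|f|=a$ at some point, then $|f|\ge a/2$ on a ball of radius $\gtrsim ae^{-\eta t}$ contained in some $B_p(s)$. Thus $a^5e^{-3\eta t}\les e^{-bt}$, which is (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By Proposition \ref{prop:energy}(i) and Corollary \ref{cor:global}, the solution is global and $N\to0$. Therefore Lemma \ref{lem:der} is available for all $\eta$ and $J$. Its second part gives $N\les e^{-\delta_1t}$ for some $0<\delta_1\le\frac12$.

We first improve the decay of the curvature. Suppose that $\|\sF\|_\infty\les e^{-\rho t}$ with $\delta_1\le\rho\le1$. Lemma \ref{lem:der}(i) with $\eta=\delta_1/2$ gives
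\[
s|\nabla\sF|\les e^{-(2\rho-\eta)t},\qquad |\phi\wedge\xi|\les s|\phi||\nabla\phi|\les e^{-(\rho+2\delta_1-\eta)t}.
\]
By \eqref{sys}, for each fixed $x\in\Sigma$,
\[
\pa_t|\sF|+(2-Cs)|\sF|\les e^{-(\rho+\delta_1/2)t}.
\]
Hence $\|\sF\|_\infty\les e^{-(\rho+\delta_1/2)t}$. After finitely many steps we may take $\rho=1$, and one further step gives $\|\sF\|_\infty\les e^{-(1+\delta_1/2)t}$.

Now apply Lemma \ref{lem:der}(i) with $\rho=1$ and $\eta$ small depending on $j$. For every $j$ we obtain
\begin{equation}\label{allder}
\|\nabla^jw\|_\infty\les e^{-\delta_1t/2},\qquad\|\nabla^j\sF\|_\infty\les e^{-(1+\delta_1/4)t}.
\end{equation}
In the temporal gauge $\pa_tA=e^t\sE$, so $A$ converges uniformly. If $A$ is bounded in $C^{j-1}$, then \eqref{allder} shows that $\|\pa_tA\|_{C^j}\les e^{-\delta_1t/4}$. By induction, $A$ converges to a smooth connection $A_\infty$, exponentially in every $C^j$. From now on covariant and ordinary $C^j$ norms are equivalent.

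The equation for the Higgs field reads
\begin{equation}\label{ode}
\pa_t^2\phi+3\pa_t\phi+m^2\phi=s^2\nabla^i\nabla_i\phi-W'(\phi)+O(s)\pa_t\phi .
\end{equation}
Suppose that $(\phi,\pa_t\phi)=O(e^{-\beta t})$ in every $C^j$, for some $\beta>0$. Then the right hand side is $O(e^{-\beta't})$ in every $C^j$, with $\beta'=\beta+\min\{1,2\beta\}$.

The characteristic roots of the left hand side are $-\frac32\pm\sqrt{\frac94-m^2}$, and the larger real part is $-\lambda$. If $\beta'\le\lambda$, variation of constants allows us to replace $\beta$ by $\frac12(\beta+\beta')$. Starting from \eqref{allder}, we reach $\beta'>\lambda$ after finitely many steps. Variation of constants then shows that $(\phi,\pa_t\phi)$ differs from a solution of the homogeneous equation by $O(e^{-(\lambda+\delta)t})$ in every $C^j$, for some $\delta>0$. This is the stated expansion of $\phi$. When $m^2<\frac94$, the faster homogeneous mode is absorbed in the error.

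Finally put $\mathbf e=e^t\pa_tA=e^{2t}\sE$. By \eqref{sys},
\[
\pa_t\mathbf e_j=s\nabla^iF_{ij}+(O(s)\mathbf e)_j-e^t\phi\wedge\nabla_j\phi .
\]
The first term on the right is $O(e^{-t})$ in every norm $C^k$, and the coefficient of the second is integrable. If $m^2>\frac54$, then $\lambda>\frac12$ and the third term is integrable as well, so $\mathbf e$ converges. If $m^2\le\frac54$, the third term equals
\[
-e^{(1-2\lambda)t}\big(\phi_\infty\wedge D^{A_\infty}\phi_\infty+o(1)\big),
\]
and integration gives the stated expansion. The pointwise bounds follow because $\sE=e^{-2t}\mathbf e$, $|\sB|\les e^{-2t}$ and $\xi=e^{-t}\nabla\phi$. \qed

\subsection{Proof of Theorem \ref{thm2}}

By Proposition \ref{prop:energy}(ii) and Corollary \ref{cor:global}, the solution is global and
\[
\limsup_{t\to\infty}N\le C\mu .
\]
We take $\mu$ so small that Lemma \ref{lem:der} applies with $\eta=\frac1{40}$ and $J=2$. It will be decreased further below, independently of the data. All estimates are for large $t$.

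Consider $z=(\sF,\bD\pi,\bD\xi,\bD\sF)$. Apply $\bD$ to \eqref{sys} and use \eqref{comm}. This gives
\begin{equation}\label{zeq}
D_tz=s\cP z-(2\sF,\,4\bD\pi,\,2\bD\xi,\,3\bD\sF)+\mathrm{Err},\qquad|\mathrm{Err}|\le C(\mu+s)(|z|+|\xi|)+Cs^2 .
\end{equation}
Integrate over $B=B_p(s)$ with the volume form of $h_t$, which grows at the rate $3+O(s)$. The boundary terms have a favorable sign because the boundary is null. Hence
\[
\frac d{dt}\int_B|z|^2\le(-1+Cs)\int_B|z|^2+2\int_B|z||\mathrm{Err}| .
\]
For $\xi$ we use the equation $D_t\xi=-\xi+\bD\pi+\sE\phi$, which gives
\[
\frac d{dt}\int_B|\xi|^2\le(1+Cs)\int_B|\xi|^2+C\int_B|\xi||z|-\int_S|\xi|^2 .
\]
The divergence theorem for $|\xi|^2y$ shows that
\[
\int_S|\xi|^2\ge(3-Cs)\int_B|\xi|^2-C\int_B|\xi||z| .
\]
Therefore $\frac d{dt}\int_B|\xi|^2\le-\int_B|\xi|^2+C'\int_B|z|^2$, with $C'$ independent of the solution.

Put $X=\int_B\big(|z|^2+\frac1{2C'}|\xi|^2\big)$. Then
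\[
\frac{dX}{dt}\le-\frac12X+C(\mu+s)X+Cs^2X^{1/2}.
\]
For small $\mu$ this gives $X\les e^{-2t/5}$, uniformly in $p$. Lemma \ref{lem:der}(ii) then yields $|\sF|+|\xi|\les e^{-t/20}$.

To improve the rate, suppose that $|\sF|+|\xi|\les e^{-\rho t}$ with $\frac1{20}\le\rho\le1$. Since $\eta\le\rho/2$, Lemma \ref{lem:der}(i) gives
\[
|\bD\sF|+|\bD\xi|+|\bD^2\xi|\les e^{-3\rho t/2}.
\]
Let $Y=|\sF|+|\xi|+|\bD\pi|$. The equations for $\sF$, $\xi$ and $\bD\pi$ imply, for each fixed $x$,
\[
\pa_tY+\big(1-C(\mu+s)\big)Y\les e^{-3\rho t/2}.
\]
If $C\mu\le\sigma/2$, we may thus replace $\rho$ by $\min\{\frac32\rho,1-\sigma\}$. Finitely many steps give the stated decay.

For fixed $x$, in the temporal gauge, we now have
\[
\pa_t\pi=-3\pi-U'(\phi)+O(e^{-t/20}),
\]
and $\phi$, $\pi$ are bounded. Consequently $\pa_t(\frac12|\pi|^2+U)=-3|\pi|^2+O(e^{-t/20})$, so $\int^\infty|\pi|^2dt<\infty$. As $\pa_t\pi$ is bounded, $\pi\to0$. The function $3\pi+U'(\phi)$ is uniformly continuous in $t$, and by the equation its improper integral converges. It therefore tends to zero, and so does $U'(\phi)$. \qed

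\section{Bootstrap argument for the Einstein equations}\label{sec6}

We prove Theorem \ref{thm3}. Theorem \ref{thm1} shows that the large matter fields become small in all comoving norms at a late time. Cauchy stability transfers this to the coupled system, and a small data argument takes over from there. We use the parallel frame formulation of Fournodavlos-Smulevici \cite{FS}, together with Gaussian coordinates and the temporal gauge.

Fix a smooth global frame $X_1,X_2,X_3$ on $\Sigma$, a volume form, and a smooth connection $A^0$. For a solution with metric $-dt^2+h_t$, let $e_i=e_i^aX_a$ be the orthonormal frame obtained from the $X_a$ by the Gram-Schmidt process at $t=0$ and parallel transport along $\pa_t$. Let $K=\frac12\pa_th$. In this section all components refer to the frame $e_i$, and repeated indices are summed. Put
\[
\hat K_{ij}=K_{ij}-\delta_{ij},\qquad\tau=\tr\hat K,\qquad\Gamma_{ijk}=h(\nabla_{e_i}e_j,e_k),\qquad\Gamma_j=\Gamma_{kjk},
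\]
\[
\alpha_i=(A-A^0)(e_i),\qquad E_i=F(\pa_t,e_i),\qquad B_{ij}=F(e_i,e_j),\qquad\xi_i=D_{e_i}\phi .
\]
Collect the unknowns in $\mathbf U=(e_i^a,\hat K,\Gamma,\alpha,E,B,\phi,\pi,\xi)$. Vector fields act on the matter components through $A^0$.

We write $\simeq$ for equality up to a polynomial in $\mathbf U$ without constant or linear terms. The coefficients of these polynomials are bounded for $\varkappa\le1$. The Gauss, Codazzi and Ricci equations, together with \eqref{Einstein}, give
\begin{align*}
\pa_t\hat K_{ij}&\simeq-e_k\Gamma_{ijk}+e_i\Gamma_j-3\hat K_{ij}-\tau\delta_{ij},&\pa_t\tau&\simeq-2\tau,\\
\pa_t\Gamma_{ijk}&\simeq e_j\hat K_{ki}-e_k\hat K_{ji}-\Gamma_{ijk},&\pa_te^a_i&\simeq-e_i^a .
\end{align*}
The momentum and Hamiltonian constraints read
\begin{equation}\label{constraints}
e_i\hat K_{ij}\simeq e_j\tau,\qquad e_j\Gamma_j\simeq2\tau .
\end{equation}
The matter fields satisfy $\pa_t\phi=\pi$, $e_i\phi\simeq\xi_i$ and
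\begin{align*}
\pa_t\pi&\simeq e_i\xi_i-3\pi-m^2\phi,&\pa_t\xi_i&\simeq e_i\pi-\xi_i,&\pa_t\alpha_i&\simeq E_i-\alpha_i,\\
\pa_tE_j&\simeq e_iB_{ij}-2E_j,&\pa_tB_{ij}&\simeq e_iE_j-e_jE_i-2B_{ij}.&&
\end{align*}

Define the positive definite quadratic form
\begin{align*}
\mathfrak q(\mathbf U)={}&|\hat K|^2+\tfrac12|\Gamma|^2+\tfrac12\tau^2+e_i^ae_i^a+|E|^2+\tfrac12\langle B_{ij},B_{ij}\rangle+|\alpha|^2\\
&+|\pi|^2+|\xi|^2+(m^2+3)|\phi|^2+2\langle\phi,\pi\rangle .
\end{align*}
For $k\ge3$ put $\mathbb E_k=\sum_{|I|\le k}\int_\Sigma\mathfrak q(X^I\mathbf U)$, where $X^I$ runs over products of the $X_a$.

\begin{lem}\label{lem:einstein}
There are $c>0$ independent of $k$, and constants $C_k$, such that whenever $\varkappa\le1$ and $\|\mathbf U\|_{C^1}\le1$,
\[
\frac d{dt}\mathbb E_k\le\big(-c+C_k\|\mathbf U\|_{C^1}\big)\mathbb E_k .
\]
\end{lem}

\begin{proof}
Apply $X^I$ to the evolution equations, to \eqref{constraints}, and to $e_i\phi\simeq\xi_i$. By the Moser inequalities, the polynomial terms and the commutators $[X^I,e_i]$ are bounded in $L^2$ by $C_k\|\mathbf U\|_{C^1}\mathbb E_k^{1/2}$. Each integration by parts along $e_i$ produces an error of at most $C_k\|\mathbf U\|_{C^1}\mathbb E_k$, since $e_i^a$ is a component of $\mathbf U$. It therefore suffices to compute $\frac12\frac d{dt}\int\mathfrak q$ modulo such errors. We suppress $X^I$ from the notation.

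All derivative terms cancel in pairs, with two exceptions. By \eqref{constraints}, the first is
\[
\int\hat K_{ij}\,e_i\Gamma_j=-\int\Gamma_j\,e_j\tau=\int\tau\,e_j\Gamma_j=2\int\tau^2 .
\]
It is cancelled by the contributions of the term $-\tau\delta_{ij}$ and of the equation for $\tau$. The second is
\[
\int\langle\phi,e_i\xi_i\rangle=-\int|\xi|^2 .
\]
What remains is minus the integral of
\[
3|\hat K|^2+\tfrac12|\Gamma|^2+e_i^ae_i^a+2|E|^2+\langle B_{ij},B_{ij}\rangle+|\alpha|^2-\langle\alpha_i,E_i\rangle+2|\pi|^2+2|\xi|^2+m^2|\phi|^2 .
\]
This form is positive definite because $m^2>0$, and the lemma follows.
\end{proof}

We can now finish the proof. For the background solution $(g,A,\phi)$, the rescaled frame $s^{-1}e_i$ is smooth up to $s=0$. Hence $e_i^a$, $\hat K$ and $\Gamma$ are $O(s)$ in every $C^j$. By Theorem \ref{thm1} and \eqref{allder}, the matter components tend to zero in every $C^j$ as well. Thus $\mathbb E_3(t_0)$ is as small as we like if $t_0$ is large.

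Fix such a $t_0$. In wave and Lorenz gauges the coupled system is a quasilinear hyperbolic system that depends smoothly on $\varkappa$ (see \cite{CB}). By Cauchy stability, for large $n$ the $n$-th solution exists on $[0,t_0]\times\Sigma$ in Gaussian coordinates and the temporal gauge. It converges there in $C^\infty$ to the background solution. In particular its energy $\mathbb E_3(t_0)$ is small.

Since $\|\mathbf U\|_{C^1}\le C\mathbb E_3^{1/2}$, Lemma \ref{lem:einstein} and a continuity argument give
\[
\mathbb E_3(t)\le e^{-c(t-t_0)/2}\,\mathbb E_3(t_0)
\]
for as long as the solution exists in this gauge. Then $\|\mathbf U\|_{C^1}$ is integrable in time, and the lemma gives $\mathbb E_k\les e^{-ct}$ for every $k$. The frame stays nondegenerate because it satisfies the linear equation $\pa_te_i=-K_{ij}e_j$. So the solution extends smoothly to the end of any finite time interval, and by local existence beyond it. It is therefore global, and the matter fields decay exponentially.

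The equation $\pa_t(e^te_i)=-\hat K_{ij}\,e^te_j$ shows that $e^te_i$ converges in $C^\infty$ to a frame. Hence $e^{-2t}h_t$ converges to a Riemannian metric. Finally, $K\ge0$ for $t\ge t_0$. Along a future directed causal geodesic we then have $\ddot t=-K(\dot x,\dot x)\le0$, so $t$ grows at most linearly in the affine parameter. Since $\Sigma$ is compact, $t$ tends to infinity along every inextendible such geodesic. The geodesic is thus future complete. \qed

\end{document}
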